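# A short proof of the Kawakami–Nagasawa estimates for O'Hara's knot energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawakami and Nagasawa gave $L^1$, weighted $L^\infty$ and continuity estimates for the density of O'Hara's $(\alpha,p)$-energy and for its first and second variations. We derive all of them from one identity: the density equals $|h|^{-\alpha p}\|K\xi\|_{L^2(0,1)}^{2p}$. Here $\xi$ does not depend on the variation parameters, and the matrix $K$ has no singularity on the diagonal. The proof is self-contained. It covers the whole parameter range, including $1<p<2$, where the original argument has a gap. One clause of the original statement, continuity of the variations at antipodal pairs, is false. We give a counterexample and prove the corrected clause.

## 1. Statement and background

Let $\mathbb T=\mathbb R/L\mathbb Z$. For a closed embedded Lipschitz curve $g:\mathbb T\to\mathbb R^n$, let $D_g(s_1,s_2)$ be the length of the shorter arc between $g(s_1)$ and $g(s_2)$. O'Hara's energy [7] is the integral over $\mathbb T^2$ of
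$$
\rho(g)=\Big(\frac1{|g(s_1)-g(s_2)|^{\alpha}}-\frac1{D_g(s_1,s_2)^{\alpha}}\Big)^p\,|g'(s_1)|\,|g'(s_2)| .
$$
Throughout,
$$p\ge1,\qquad 2\le\alpha p<2p+1,\qquad \sigma=\frac{\alpha p-1}{2p},\qquad 0<\beta\le1 .$$
We fix an arclength-parametrised curve $f$ with tangent $\tau=f'$, and assume that it is bi-Lipschitz:
$$D_f(s_1,s_2)\le C_b\,|f(s_1)-f(s_2)|.$$

For Lipschitz $\phi,\psi:\mathbb T\to\mathbb R^n$, put $f_\varepsilon=f+\varepsilon_1\phi+\varepsilon_2\psi$ and $\partial_i=\partial/\partial\varepsilon_i$. Define
$$
F_0=\rho(f),\qquad F_1=\partial_1\rho(f_\varepsilon)\big|_{\varepsilon=0},\qquad F_2=\partial_1\partial_2\rho(f_\varepsilon)\big|_{\varepsilon=0}.
$$
These are the functions $\mathscr M_{(\alpha,p)}(f)$, $\mathscr G_{(\alpha,p)}(f)[\phi]$ and $\mathscr H_{(\alpha,p)}(f)[\phi,\psi]$ of [5]. The proof will show that they exist off the diagonal and off the antipodal circle $A=\{(s,s+L/2)\}$, both of which are null sets.

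We use coordinates $(s_1,s_2)=(s,s+h)$, with
$$z=(s,h)\in Z:=\mathbb T\times[-L/2,L/2].$$
Thus $Z$ is the torus cut open along $A$, the diagonal is $\{h=0\}$, and $D_f=|h|$.

Let $Y$ be $W^{\sigma,2p}\cap L^\infty$ or $C^{0,\beta}$, with norm $\|v\|_Y=\|v\|_\infty+[v]_Y$. Since $1+2p\sigma=\alpha p$, the respective seminorms are
$$
\Big(\iint_Z\frac{|v(s+h)-v(s)|^{2p}}{|h|^{\alpha p}}\,ds\,dh\Big)^{1/(2p)}
\qquad\text{and}\qquad
\sup_{s,\,h\ne0}\frac{|v(s+h)-v(s)|}{|h|^\beta}.
$$
Let $X^\beta$ be the closure of $C^\infty$ in $C^{0,\beta}$. This is the little Hölder space if $\beta<1$, and $C^1$ if $\beta=1$. Finally, put
$$\nu_0=1,\qquad \nu_1=\|\phi'\|_Y,\qquad \nu_2=\|\phi'\|_Y\|\psi'\|_Y .$$

**Theorem.** *There is a constant $C=C(\alpha,p,C_b)$ such that the following hold for $j=0,1,2$.*

1. *If $\tau,\phi',\psi'\in Y=W^{\sigma,2p}\cap L^\infty$, then*
$$\|F_j\|_{L^1(\mathbb T^2)}\le C\|\tau\|_Y^{2p}\,\nu_j .$$
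2. *If $\tau,\phi',\psi'\in Y=C^{0,\beta}$, then*
$$\sup\, D_f^{(\alpha-2\beta)p}|F_j|\le C\|\tau\|_Y^{2p}\,\nu_j .$$
3. *If $\tau,\phi',\psi'\in X^\beta$, then $D_f^{(\alpha-2\beta)p}F_j$ extends continuously to all of $Z$, with the bound in 2. If $\beta<1$, the extension vanishes on the diagonal. As a function on $\mathbb T^2$, it is therefore continuous off $A$, including on the diagonal, and has continuous one-sided limits along $A$. For $j=0$ it is continuous on all of $\mathbb T^2$.*

This is Theorem 1.1 of Kawakami and Nagasawa [5], with the dependence on $\tau$ made explicit and with one necessary correction. They assert continuity on all of $\mathbb T^2$ for $j=1,2$ as well. Section 3 shows that this fails on $A$, even for the round circle. Every other assertion of their theorem is contained in the statement above. All references to the text of [5] are to its arXiv version.

### Previous work

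Blatt [1] characterised the curves of finite energy, which gives part 1 for $j=0$. Ishizeki and Nagasawa [3] obtained the variational estimates for $(\alpha,p)=(2,1)$ by decomposing the energy, a method that extends to other energies with $p=1$ [4]. Continuous differentiability of the energy, a related but different statement, was proved by Blatt and Reiter [2] for $p=1$, $2<\alpha<3$, and by Matt, Steenebrügge and von der Mosel [6] for general $p$.

The only previous proof of the full theorem that I know is the one in [5]. It expands the variations into 23 named terms and treats these in the three function spaces in turn. It uses six lemmas, a proposition and an auxiliary theorem, and it imports results from [1] and [3].

That proof also has a gap. With $m=F_0^{1/p}$ and $\delta$ denoting the first variation, Section 3.1 of [5] uses
$$
\big\|m^{p-2}\,\delta m[\phi]\,\delta m[\psi]\big\|_{L^1}\le\|m\|_{L^p}^{p-2}\,\|\delta m[\phi]\|_{L^p}\|\delta m[\psi]\|_{L^p}
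$$
for all $p>1$. Hölder's inequality gives this only for $p\ge2$.

### What is new

The new ingredient is the factorisation (3) below. All dependence on $\varepsilon$ sits in a nonsingular matrix whose derivatives never need to be computed. The nine estimates then reduce to one pointwise inequality, and the range $1<p<2$ needs no separate argument.

Two ideas are borrowed from Blatt [1], and both also appear in [5]. One is to express the difference between arc and chord through squared differences of tangents. The other is the change of variables in the proof of part 1. No result from these papers is used.

## 2. Proof of the theorem

Rescaling $\varepsilon_1$ and $\varepsilon_2$ shows that $F_1$ and $F_2$ are homogeneous in each of their directions. So it suffices to assume $\|\phi'\|_Y,\|\psi'\|_Y\le1$ and to prove the bounds without the factor $\nu_j$. Choose Borel representatives with $|\tau|=1$ and $|\phi'|,|\psi'|\le1$ everywhere.

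Put
$$w=(\tau,\phi',\psi'):\mathbb T\to\mathbb R^{3n},\qquad P_\varepsilon=(I\ \ \varepsilon_1I\ \ \varepsilon_2I)\in\mathbb R^{n\times3n}.$$
Then $f_\varepsilon'=P_\varepsilon w$ and $[w]_Y\le[\tau]_Y+2\le2\|\tau\|_Y$.

Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of vector-valued $L^2(0,1)$. For $z=(s,h)\in Z$, define
$$
\xi_z(t)=w(s+th)-\int_0^1w(s+\theta h)\,d\theta,\qquad 0\le t\le1 .
$$
The mean is the best constant approximation in $L^2$, so
$$
\|\xi_z\|^2\le\int_0^1|w(s+th)-w(s)|^2\,dt. \tag{1}
$$

### Step 1. Factorise the density

For $z\in Z$, set
$$
u(t)=f_\varepsilon'(s+th),\qquad \bar u=\int_0^1u\,dt,\qquad c=|\bar u|,\qquad \ell=\int_0^1|u|\,dt .
$$
Note that $u-\bar u=P_\varepsilon\xi_z$. At $\varepsilon=0$ we have $|u|=\ell=1$ and $1/C_b\le c\le1$. From now on let $|\varepsilon_1|+|\varepsilon_2|<r:=1/(2C_b)$. Then $|u(t)|$, $c$ and $\ell$ all lie in $[r,2]$.

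The arc of $f_\varepsilon$ from $s$ to $s+h$ has length $|h|\ell$, and its chord has length $|h|c$. For fixed $0<|h|<L/2$, it remains the shorter arc when $\varepsilon$ is near $0$. In that case
$$
\rho(f_\varepsilon)=|h|^{-\alpha p}\,(c^{-\alpha}-\ell^{-\alpha})^p\,|u(0)|\,|u(1)|. \tag{2}
$$

We rewrite this using three identities. First,
$$
c^{-\alpha}-\ell^{-\alpha}=k(c,\ell)\,(\ell-c),\qquad k(c,\ell)=\alpha\int_0^1\big(c+\theta(\ell-c)\big)^{-\alpha-1}d\theta ,
$$
where $k$ is smooth and positive on $(0,\infty)^2$. Second, with the unit vector $e=\bar u/c$,
$$
\ell-c=\int_0^1\big(|u|-u\cdot e\big)\,dt=\int_0^1\frac{\big|u-|u|e\big|^2}{2|u|}\,dt .
$$
Third, since $|u|^2-c^2=(u+\bar u)\cdot(u-\bar u)$,
$$
u-|u|e=(u-\bar u)-(|u|-c)\,e=\Big(I-\frac{e\,(u+\bar u)^{\mathsf T}}{|u|+c}\Big)P_\varepsilon\xi_z .
$$
Substituting these into (2) gives
$$
\boxed{\ \rho(f_\varepsilon)=|h|^{-\alpha p}\,\big\|K_\varepsilon(z,\cdot)\,\xi_z\big\|^{2p}\ } \tag{3}
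$$
where
$$
K_\varepsilon(z,t)=\big(|u(0)|\,|u(1)|\big)^{\frac1{2p}}\sqrt{\frac{k(c,\ell)}{2|u(t)|}}\;\Big(I-\frac{\bar u\,(u(t)+\bar u)^{\mathsf T}}{c\,(|u(t)|+c)}\Big)P_\varepsilon .
$$

The matrix $K_\varepsilon$ is defined on all of $Z\times[0,1]$, including $h=0$. We need only the following property.

> **(K)** $K_\varepsilon$ is smooth in $\varepsilon$. Each $\varepsilon$-derivative, of any order $\ge0$, is bounded in operator norm by a constant depending only on the order and on $\alpha,p,C_b$. If $w$ is continuous, these derivatives are continuous in $(z,t)\in Z\times[0,1]$.

Indeed, $u(t)$ and $\bar u$ are affine in $\varepsilon$ with coefficients of length at most $1$, and they stay at distance at least $r$ from the origin. Hence $u(t)$, $\bar u$, $|u(t)|$ and $c$ have property (K). So does $\ell$, by differentiation under the integral. The matrix $K_\varepsilon$ is a sum of products of $P_\varepsilon$, $u(t)$, $\bar u$ and fixed smooth functions of
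$$\big(|u(t)|,\,|u(0)|,\,|u(1)|,\,c,\,\ell\big)\in[r,2]^5 .$$
The product and chain rules now give (K).

### Step 2. Differentiate a power of a Hilbert norm

The function $N(v)=\|v\|^{2p}$ is $C^2$ on $L^2$. For $p=1$ it is a quadratic form. For $p>1$ and $v\neq0$,
$$
\begin{aligned}
DN(v)a&=2p\|v\|^{2p-2}\langle v,a\rangle,\\
D^2N(v)(a,b)&=2p\|v\|^{2p-2}\langle a,b\rangle+4p(p-1)\|v\|^{2p-4}\langle v,a\rangle\langle v,b\rangle .
\end{aligned}
$$
As $v\to0$, both $N(v)$ and $DN(v)$ are $o(\|v\|)$, and $D^2N(v)\to0$. So $N$ is $C^2$ at the origin too. In all cases, $\|D^iN(v)\|\le 4p^2\|v\|^{2p-i}$ for $i=0,1,2$.

Let $z\in Z$ and $\eta\in L^2((0,1),\mathbb R^{3n})$. By (K) and Taylor's theorem, $\varepsilon\mapsto K_\varepsilon(z,\cdot)\eta$ is a smooth map into $L^2$. Denote its value and its derivatives $\partial_1$, $\partial_2$, $\partial_1\partial_2$ at $\varepsilon=0$ by $v,v_1,v_2,v_{12}$. Each has norm at most $C\|\eta\|$.

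The value and the derivatives $\partial_1$, $\partial_1\partial_2$ of $N(K_\varepsilon\eta)$ at $\varepsilon=0$ are
$$
\Phi_0(z,\eta)=N(v),\qquad \Phi_1(z,\eta)=DN(v)v_1,\qquad \Phi_2(z,\eta)=D^2N(v)(v_1,v_2)+DN(v)v_{12}.
$$
Consequently
$$
|\Phi_j(z,\eta)|\le C\|\eta\|^{2p},\qquad \Phi_j(z,\lambda\eta)=|\lambda|^{2p}\,\Phi_j(z,\eta)\quad(\lambda\in\mathbb R). \tag{4}
$$
If $w$ is continuous, the derivatives in (K) are uniformly continuous on the compact set $Z\times[0,1]$. Then $v,v_1,v_2,v_{12}$ depend continuously on $(z,\eta)$, so $\Phi_j$ is continuous on $Z\times L^2$.

Since $\xi_z$ does not depend on $\varepsilon$, identity (3) shows that $F_j$ exists for $0<|h|<L/2$, and that
$$
F_j=|h|^{-\alpha p}\,\Phi_j(z,\xi_z),\qquad |F_j|\le C\,|h|^{-\alpha p}\|\xi_z\|^{2p}. \tag{5}
$$

### Step 3. Read off the three parts

**Part 1.** Use (5), (1), Jensen's inequality and the substitution $y=th$:
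$$
\begin{aligned}
\|F_j\|_{L^1}&\le C\int_0^1\iint_Z\frac{|w(s+th)-w(s)|^{2p}}{|h|^{\alpha p}}\,ds\,dh\,dt\\
&\le C\int_0^1t^{\alpha p-1}dt\iint_Z\frac{|w(s+y)-w(s)|^{2p}}{|y|^{\alpha p}}\,ds\,dy\ \le\ C\,[w]_Y^{2p}.
\end{aligned}
$$

**Part 2.** By (1), $\|\xi_z\|\le[w]_Y|h|^\beta$. Insert this into (5).

**Part 3.** Put $\eta_z=\xi_z/|h|^\beta$ if $\beta<1$, and $\eta_z=\xi_z/h$ if $\beta=1$. By (4) and (5),
$$
D_f^{(\alpha-2\beta)p}F_j=\Phi_j(z,\eta_z).
$$
The function $\Phi_j$ is continuous, and $z\mapsto\eta_z\in L^2$ is continuous on $Z\cap\{h\ne0\}$. It remains to extend $\eta_z$ continuously to $h=0$.

If $\beta<1$, then $\sup_s|w(s+y)-w(s)|=o(|y|^\beta)$ as $y\to0$. This holds for smooth functions and is preserved under $C^{0,\beta}$ limits. By (1), $\eta_z\to0$ as $h\to0$, uniformly in $s$. The diagonal value is therefore $\Phi_j(z,0)=0$.

If $\beta=1$, then $\eta_z$ is the function $t\mapsto\int_0^tw'(s+\theta h)\,d\theta$ minus its mean. Since $w'$ is continuous, this expression is continuous on all of $Z$.

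Finally, $F_0$ and $D_f$ are continuous on $\mathbb T^2$ near $A$, directly from their definitions. ∎

## 3. Why the torus must be cut

This section is not used in the proof above. It shows that the correction in part 3 is necessary. The cause is that $D_g$ is the minimum of two lengths which coincide on $A$. Blatt and Reiter [2] also exclude these pairs when they differentiate $D_g$.

**Proposition.** *Let $f,\phi\in C^1$. Then $F_1$ extends continuously across $A$ if and only if $a=\tau\cdot\phi'$ has period $L/2$. Moreover, if $\psi=f$, then $F_2=(1-\alpha p)F_1$.*

*Proof.* We have
$$m(s):=|f(s+L/2)-f(s)|^{-\alpha}-(L/2)^{-\alpha}>0,$$
since otherwise both halves of the curve would be the same straight segment.

By Step 2, the two one-sided limits of $F_1$ at $(s,s+L/2)$ are the $\partial_1$-derivatives at $\varepsilon=0$ of the right side of (2), taken at $h=\pm L/2$. The chord length and the two endpoint speeds are the same for both signs of $h$. The arc length equals $L/2$ at $\varepsilon=0$, and its derivative is the integral of $a$ over the chosen arc. So the two limits differ by
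$$
p\,\alpha\,(L/2)^{-\alpha-1}\,m(s)^{p-1}J(s),\qquad J(s)=\int_s^{s+L/2}a-\int_{s-L/2}^{s}a .
$$
Now $J'(s)=2\big(a(s+L/2)-a(s)\big)$ and $J(s+L/2)=-J(s)$. Hence $J\equiv0$ exactly when $a$ has period $L/2$.

For the last assertion, scaling gives
$$
\rho(f+\varepsilon_1\phi+\varepsilon_2f)=(1+\varepsilon_2)^{2-\alpha p}\,\rho\Big(f+\frac{\varepsilon_1}{1+\varepsilon_2}\,\phi\Big).
$$
Apply $\partial_1\partial_2$ at $\varepsilon=0$. ∎

**Counterexample.** Take $L=2\pi$, $f(s)=(\cos s,\sin s)$, $\phi(s)=(\sin s)f(s)$ and $\psi=f$. Then $\tau\cdot\phi'=\sin s$, which does not have period $\pi$. Since $\alpha p\ne1$, both $F_1$ and $F_2$ jump across $A$, for example at $(0,\pi)$. The weight $D_f^{(\alpha-2\beta)p}$ is continuous and positive there. So continuity on the uncut torus fails for every admissible $\alpha$, $p$ and $\beta$.

## 4. Two by-products

**Diagonal values for $\beta=1$.** At $h=0$ we have $\eta_z(t)=(t-\tfrac12)w'(s)$ and
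$$K_\varepsilon=\sqrt{\alpha/2}\;|f_\varepsilon'(s)|^{\frac1p-\frac\alpha2-1}\,(I-ee^{\mathsf T})P_\varepsilon .$$
Let $\kappa_\varepsilon=|(I-ee^{\mathsf T})f_\varepsilon''|/|f_\varepsilon'|^2$ be the curvature of $f_\varepsilon$. Since $\int_0^1(t-\frac12)^2dt=\frac1{12}$,
$$
N(K_\varepsilon\eta_z)=\Big(\frac{\alpha}{24}\Big)^p\kappa_\varepsilon(s)^{2p}\,|f_\varepsilon'(s)|^{2+(2-\alpha)p}.
$$
The three diagonal limits in part 3 are the value and the derivatives $\partial_1$, $\partial_1\partial_2$ of this expression at $\varepsilon=0$.

**Higher variations.** Let $j$ be an integer with $j<2p$, or any positive integer if $p$ is an integer. Then $N$ is $C^j$, and $\|D^iN(v)\|\le C\|v\|^{2p-i}$ for $i\le j$ and $v\ne0$. Use $j$ directions in $w$ and $P_\varepsilon$. Each term in the chain rule is $D^iN(v)$ applied to $i$ derivatives of $K_\varepsilon\eta$, so (4) and (5) still hold. All three parts of the theorem therefore hold for the $j$-th variation of the density, with $C$ depending also on $j$.

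## References

1. S. Blatt, *Boundedness and regularizing effects of O'Hara's knot energies*, J. Knot Theory Ramifications **21** (2012), 1250010.
2. S. Blatt and P. Reiter, *Stationary points of O'Hara's knot energies*, Manuscripta Math. **140** (2013), 29–50.
3. A. Ishizeki and T. Nagasawa, *A decomposition theorem of the Möbius energy II: Variational formulae and estimates*, Math. Ann. **363** (2015), 617–635.
4. A. Ishizeki and T. Nagasawa, *Decomposition of generalized O'Hara's energies*, arXiv:1904.06812.
5. S. Kawakami and T. Nagasawa, *Variational formulae and estimates of O'Hara's knot energies*, J. Knot Theory Ramifications **29** (2020), 2050017; arXiv:1908.11677.
6. H. Matt, D. Steenebrügge and H. von der Mosel, *Banach gradient flows for various families of knot energies*, J. Evol. Equ. **23** (2023), article 31; arXiv:2204.13603.
7. J. O'Hara, *Family of energy functionals of knots*, Topology Appl. **48** (1992), 147–161.
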